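\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Essential asymptotic stability and switching near a spiralling heteroclinic network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirk, Lane, Postlethwaite, Rucklidge and Silber constructed a heteroclinic network in $\R^4$ near which complex eigenvalues cause switching. They conjectured that it is essentially asymptotically stable whenever the eigenvalue ratio $\delta_X$ of its dominant cycle exceeds one, even if other cycles repel. We prove this for $\delta_X\ge2$. For every $\delta_X>1$ we prove it provided one constant of the global maps avoids a set of Hausdorff dimension zero. We also find the exact threshold for asymptotic stability, and show that a generic stable network realises every infinite sequence of sinks. For integer $\delta_X$, an open set of trajectories can nevertheless fail to switch. The results hold for the flow itself, without linearisation.
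\end{abstract}

\section{Introduction}

A heteroclinic network offers nearby trajectories several routes, some of which may attract while others repel. Such a network can be unstable and still attract nearly everything close to it. The following notion goes back to Melbourne~\cite{Mel}. We use the stronger density form of Brannath~\cite{Bra}, which is called predominant asymptotic stability in~\cite{PA}. Write $\N_\epsilon$ for the $\epsilon$-neighbourhood of a set $\N$.

\medskip
{\bf Definition.} A compact invariant set $\N$ is {\it essentially asymptotically stable} if, for each neighbourhood $\mathcal U$ of $\N$, the points whose forward trajectories stay in $\mathcal U$ and converge to $\N$ fill a fraction of the volume of $\N_\epsilon$ that tends to one as $\epsilon\to0$.
\medskip

Kirk et al.~\cite{KLPRS} studied a network $A\to B\to C\to A$. Here $A$ has complex eigenvalues, $B$ has a two-dimensional unstable manifold, and $C$ is a circle carrying equilibria $\pm X,\pm Y,\pm P,\pm Q$. Using leading-order maps, they obtained asymptotic stability when a product $\delta^{\min}$ of eigenvalue ratios exceeds one, and instability when a larger product $\delta^{\max}$ is below one. They also showed that any route can follow any other over two circuits. In the gap $\delta^{\min}<1<\delta^{\max}$ they conjectured essential asymptotic stability whenever the ratio $\delta_X$ for the cycle through $X$ exceeds one \cite[\S\S4.2, 5]{KLPRS}.

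Kirk, Postlethwaite and Rucklidge~\cite{KPR} simplified the flow near $C$ and studied the resonances of the resulting maps. They found that stability is first lost when $\delta_X$ or the corresponding ratio $\delta_Y$ passes through one, and they described the periodic and chaotic solutions that appear. Sufficient conditions for asymptotic stability of a class of networks are given in~\cite{PCL}. Attraction along the most unstable connections is treated in~\cite{Rod}, for real eigenvalues. Infinite switching caused by complex eigenvalues is known for other networks~\cite{ACL,HK}. As far as we know, the conjecture has remained open.

In this paper we prove three results.
\begin{itemize}
\item The threshold for asymptotic stability is $\min\{\delta_X,\delta_Y,\delta_P,\delta_Q\}=1$ (Theorem~\ref{th:as}). This closes the gap in~\cite{KLPRS} and does not need the simplifications of~\cite{KPR}.
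\item Our main result, Theorem~\ref{th:eas}, proves the conjecture for $\delta_X\ge2$. For $1<\delta_X<2$ it proves it for all values of a global phase $\beta$ outside a set of Hausdorff dimension zero. We do not settle the exceptional values.
\item Switching over two circuits extends to arbitrary infinite sequences of the sinks $\pm X,\pm Y$. However, the expectation in~\cite{KLPRS} that almost every trajectory near a stable network switches is false for some networks (Theorem~\ref{th:sw}).
\end{itemize}

The conjecture is plausible because the trajectories that avoid $\pm X$ lie in very thin cusps. The difficulty is that the return map has folds. Each passage through a fold can replace the measure of a preimage by its square root, so $n$ circuits may cost a factor $2^n$ in the exponent, while the cusps gain only a factor $\delta_X^n$. We show that close passages to folds are sparse in time unless $\beta$ is exceptional. The idea of excluding points by the depth of their critical returns is due to Benedicks and Carleson~\cite{BC}. It has been applied to related maps with infinitely many critical points in~\cite{PRV,AP}.

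In \S\ref{sec:net} we describe the network and derive a return map with error bounds. The theorems are proved in \S\ref{sec:an} and applied in \S\ref{sec:ex} to the polynomial system of~\cite{KLPRS}. Open questions are in \S\ref{sec:conc}.

\section{The heteroclinic network}\label{sec:net}

Write $x=(x_1,x_2,z)$ with $z=(x_3,y_3)$. We consider a $C^\infty$ vector field on $\R^4$ that commutes with the three maps $\kappa_1,\kappa_2,\kappa_3$ changing the signs of $x_1$, $x_2$ and $z$ respectively. It has the form
\begin{equation}\label{ode}
\dot x_1=g_1(x)x_1,\qquad \dot x_2=g_2(x)x_2,\qquad \dot z=M(x)z,
\end{equation}
with $g_1$, $g_2$ and the matrix $M$ smooth. By symmetry we restrict to $x_1,x_2\ge0$. We make the following assumptions, which describe the network of~\cite{KLPRS}.

\begin{itemize}
\item[{\bf A1}] There are hyperbolic equilibria $A$ and $B$ on the positive $x_1$ and $x_2$ axes, each attracting along its axis. We have $e_A=g_2(A)>0$ and $c_B=-g_1(B)>0$. The eigenvalues of $M(A)$ are $-c_A\pm i\omega$ with $c_A,\omega>0$, and $M(B)=\operatorname{diag}(e_{Bx},e_{By})$ with $e_{Bx}>e_{By}>0$. The unstable manifold of $A$ is a connection to $B$.

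\item[{\bf A2}] The plane $x_1=x_2=0$ contains an invariant circle $C$ made of hyperbolic equilibria $X,P,Y,Q,-X,-P,-Y,-Q$, in that order, and connections between them. Within the plane, $\pm X,\pm Y$ are sinks, and $\pm P,\pm Q$ are saddles whose unstable branches lie in $C$. We call them the sinks and saddles of $C$. At each such equilibrium $\xi$, we have $e_\xi=g_1(\xi)>0$ and $c_\xi=-g_2(\xi)>0$.

\item[{\bf A3}] Each trajectory in $W^u(B)\setminus\{B\}$ tends to an equilibrium on $C$, and all eight occur. The branch of the strong unstable manifold $W^{uu}(B)$ that leaves with $x_3>0$ goes to $X$. Finitely many trajectories go to the saddles. Along these, $W^u(B)$ has contact of finite order with the stable manifold of the saddle, within $x_1=0$.

\item[{\bf A4}] For each equilibrium $\xi\in C$, every trajectory in $W^u(\xi)$ with $x_1>0$ tends to $A$.
\end{itemize}

The contact condition holds if the intersections are transverse or the vector field is analytic. It is used only in Lemma~\ref{lem:rect}. We need no non-resonance conditions, and no conditions on the size of the radial eigenvalues.

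The network $\N$ is the union of the unstable manifolds of these ten equilibria. We shall use the standard compactness property of trajectories passing hyperbolic equilibria. If a sequence of initial points converges to a point of $\N$, then a subsequence of their trajectories, followed for at most one circuit, converges to a chain of connections in $\N$. Along this subsequence, the time spent outside any given neighbourhoods of the equilibria in the chain is bounded. The same property shows that $\N$ is compact.

Put $\delta_A=c_A/e_A$, $\delta_{Bx}=c_B/e_{Bx}$, $\delta_{By}=c_B/e_{By}$ and $\delta_{C\xi}=c_\xi/e_\xi$. Define
\[
\delta_X=\delta_A\delta_{Bx}\delta_{CX},\qquad
\delta_X^+=\delta_A\delta_{By}\delta_{CX},\qquad
\delta_\xi=\delta_A\delta_{By}\delta_{C\xi}\quad(\xi=Y,P,Q),
\]
and $\delta_*=\min\{\delta_X,\delta_Y,\delta_P,\delta_Q\}$. Note that $\delta_X^+>\delta_X$. The quantities used in~\cite{KLPRS} are $\delta^{\min}=\delta_A\delta_{Bx}\min_\xi\delta_{C\xi}$ and $\delta^{\max}=\delta_A\delta_{By}\max_\xi\delta_{C\xi}$.

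\subsection{Coordinates and local maps}\label{sec:loc}

Consider a hyperbolic equilibrium $\xi$ of a smooth vector field, with one unstable eigenvalue $e$. Choose coordinates $x=(v,y)$ in which $W^s_{\rm loc}=\{y=0\}$ and $W^u_{\rm loc}=\{v=0\}$. Then $\dot y=g(x)y$ with $g(0)=e$.

We use the following result on the Shilnikov boundary value problem~\cite{Deng,SSTC}. There are $h,\lambda,K>0$ such that, for each $\tau\ge1$ and small $p$, there is a unique local solution $x(t;\tau,p)$ with $v(0)=p$ and $y(\tau)=h$. It is smooth, and for $0\le t\le\tau$ its derivatives in $(t,\tau,p)$ of orders zero, one and two satisfy
\begin{equation}\label{shil}
|\partial^\alpha v|\le Ke^{-\lambda t},\qquad |\partial^\alpha y|\le Ke^{-\lambda(\tau-t)}.
\end{equation}
Let $x^s(t,p)$ and $x^u(t)$ be the solutions through $(p,0)$ and $(0,h)$.

\begin{lemma}\label{lem:loc}
Let $\mathsf H(x)$ be a smooth matrix function. Suppose that $\Lambda=\mathsf H(0)$ is diagonalisable over $\mathbb C$ and that all its eigenvalues have real part $\mu$. Let $\Phi(\tau,p)$ be the solution operator of $\dot\zeta=\mathsf H(x(t;\tau,p))\zeta$ over $[0,\tau]$. There are $\gamma>0$ and invertible matrices $\mathsf U$ and $\mathsf S(p)$, with $\mathsf S$ smooth, such that
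\begin{align}
x(t;\tau,p)&=x^s(t,p)+x^u(t-\tau)+O(e^{-\gamma\tau}),\label{split}\\
e^{-\mu\tau}\Phi(\tau,p)&=\mathsf Ue^{(\Lambda-\mu)\tau}\mathsf S(p)+O(e^{-\gamma\tau}).\label{coc}
\end{align}
The first derivatives of the errors obey the same bounds.
\end{lemma}

\begin{proof}
Since $\{v=0\}$ is invariant, the right-hand side of the $v$ equation differs from its value at $(v,0)$ by $O(|v||y|)=O(e^{-\lambda\tau})$. The flow on $W^s_{\rm loc}$ contracts, so $v$ stays within $O(e^{-\lambda\tau})$ of the solution $x^s$. The same argument for $y$ in reverse time completes the proof of (\ref{split}).

The matrices $e^{(\Lambda-\mu)t}$ are bounded for $t\in\R$. In the variable $e^{-\Lambda t}\zeta$, the linear system therefore has coefficient matrix $O(|x(t)|)$, whose integral is bounded. On $[0,\tau/2]$, replacing $x$ by $x^s$ changes this matrix by $O(e^{-\lambda\tau/2})$. Along $x^s$ the solution operator converges exponentially to an invertible limit $\mathsf S(p)$. So the operator for $\zeta$ over $[0,\tau/2]$ is $e^{\Lambda\tau/2}(\mathsf S(p)+O(e^{-\gamma\tau}))$. Using $x^u$ in the same way, the operator over $[\tau/2,\tau]$ is $(\mathsf U+O(e^{-\gamma\tau}))e^{\Lambda\tau/2}$. Their product gives (\ref{coc}).

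By (\ref{shil}) and variation of constants, the second derivatives of each error $\mathcal E$ grow at most polynomially in $\tau$. The interpolation inequality $\|D\mathcal E\|^2\le K\|\mathcal E\|(\|\mathcal E\|+\|D^2\mathcal E\|)$, on domains of unit size, gives the bounds on first derivatives after decreasing $\gamma$.
\end{proof}

We apply this to curves of initial conditions parametrised by a large variable $u$. A small constant $\eta>0$ will be chosen last. Write $a\doteq b$ if $a-b$ and its $u$-derivative are $O(e^{-\gamma u})$, for some $\gamma>0$ that is independent of $\eta$ once $\eta$ is small. Multiplying such an error by a fixed power of $e^{\eta u}$ leaves it of the same kind.

Suppose that $x(u)\doteq p\in W^s(\xi)$ and $-\log y\doteq\sigma(u)$, where $\sigma$ is at least a positive multiple of $u$ and $\sigma'=O(e^{\eta u})$. Formula (\ref{coc}) with $\mathsf H=g$ is an equation for the exit time $\tau$, and the implicit function theorem gives
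\begin{equation}\label{rule}
e\tau\doteq\sigma+\text{const},\qquad x(\tau)\doteq(0,h),\qquad
e^{-\mu\tau}\Phi\doteq\mathsf Ue^{(\Lambda-\mu)\tau}\mathsf S .
\end{equation}
If $p$ is outside the local chart, we first flow for a fixed time. By (\ref{ode}) this multiplies $x_1$, $x_2$ and $z$ by smooth invertible factors, so only the constants change.

\subsection{The return map}

Let $\Sigma$ be a small cross-section to the connection $X\to A$. Give it coordinates $(x_2,w)$, with $w\in\R^2$ vanishing on the connection, and identify it with $\kappa_3\Sigma$ by symmetry. Put
\[
u=u_*-\frac{\omega}{e_A}\log x_2,\qquad \delta=\delta_X,\qquad \Omega=\frac{\omega}{c_A},
\]
where $u_*$ is a constant. The leading part of the return map will be
\begin{equation}\label{R}
R(u)=\delta\,(u-\Omega\log|\cos u|)+\beta .
\end{equation}
With $\nu=-\arctan(1/\Omega)$ we have
\[
R'(u)=\delta(1+\Omega\tan u)=\delta\sqrt{1+\Omega^2}\,\frac{\sin(u-\nu)}{\cos u}.
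\]
The critical points of $R$ are thus $\nu_k=\nu+k\pi$, and its singular points are $\pi/2+k\pi$. Let $\mathcal Z$ be the set of all these points, and put
\[
d(u)=\min\{1,\operatorname{dist}(u,\mathcal Z)\},\qquad
d_0(u)=\min\{1,\operatorname{dist}(u,\nu+\pi\Z)\}.
\]
Given constants $\gamma_0$ and $U_0$, we call a $C^1$ graph $w(u)$ over an interval in $[U_0,\infty)$ {\it admissible} if $|w|+|w'|\le e^{-\gamma_0u}$.

\begin{proposition}\label{prop:ret}
Let $\delta>1$. There are constants $u_*,\beta$ and $\gamma_0,\gamma,\eta,U_0>0$ with the following properties. A point of an admissible curve with $|\cos u|\ge\frac12e^{-\eta u}$ returns via $A$, $B$ and $X$ if $\cos u>0$, and via $A$, $B$ and $-X$ if $\cos u<0$. Its trajectory stays within $O(e^{-\gamma u})$ of $\N$. As a function of $u$, the return point $(\bar u,\bar w)$ satisfies
\begin{equation}\label{ret}
|\bar u-R|+|\bar u'-R'|\le e^{-\gamma u},\qquad |\bar w|+|\bar w'|\le e^{-2\gamma_0\bar u}.
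\end{equation}
Where $d(u)\ge e^{-\eta u}$ we have $|\bar u'|\ge d_0(u)/2$, and each interval of such points is mapped onto an admissible curve.
\end{proposition}

\begin{proof}
Let $\lambda$ be the exponent in (\ref{shil}) at $X$, and set $\gamma_0=\lambda e_A/(3\omega c_X)$.

{\it Passage near $A$.} Apply (\ref{rule}) with $y=x_2$ and $\mathsf H=M$. The passage time satisfies $\omega\tau_A\doteq u+\text{const}$. The exit point satisfies $x\doteq q$, where $q$ lies on the connection $A\to B$. Since $z\ne0$ on the connection $X\to A$, at the exit we have
\[
e^{u/\Omega}z\doteq a\cos u+b\sin u,
\]
with $a,b\in\R^2$ linearly independent.

{\it Approach to $B$.} Along the connection from $q$, the matrix $M$ converges exponentially to $M(B)$. The solution operator $\Phi_0$ of $\dot z=Mz$ there has the standard asymptotic form
\[
e^{-e_{Bx}t}\Phi_0(t)z=(\ell(z),0)+O(e^{-\gamma t}|z|),
\]
where $\ell$ is a nonzero linear functional. Choose $u_*$ so that $\ell(a\cos u+b\sin u)=K_0\cos u$ with $K_0>0$.

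It suffices to make estimates near each value $u_0$. Put $T=\epsilon u_0$, held fixed when differentiating. By Gronwall's inequality, up to time $T$ the trajectory and its solution operators differ from those of the connection by $O(e^{KT-\gamma u})$, together with their $u$-derivatives. Fix $\epsilon$ so small that this is exponentially small and $e_{Bx}\epsilon<1/(2\Omega)$. At time $T$,
\[
x\doteq B,\qquad \log x_1\doteq-c_BT+\text{const},\qquad
e^{u/\Omega-e_{Bx}T}z\doteq(K_0\cos u,0).
\]
So $x_3$ has the sign of $\cos u$, and after applying $\kappa_3$ we may take it positive. With $m=y_3/x_3$, we obtain
\[
m\doteq0,\qquad -\log x_3\doteq u/\Omega-e_{Bx}T-\log|\cos u|+\text{const}.
\]

{\it Departure from $B$.} In the coordinates $(x_1,x_2,m,x_3)$,
\[
\dot x_3=(M_{11}+M_{12}m)x_3,\qquad
\dot m=M_{21}+(M_{22}-M_{11})m-M_{12}m^2 .
\]
This system is smooth at $x_3=0$. It has a hyperbolic equilibrium over $B$, at $m=0$, where the eigenvalue in the $m$ direction is $e_{By}-e_{Bx}<0$. The only unstable eigenvalue is $e_{Bx}$, and the unstable manifold projects onto $W^{uu}(B)$. Apply (\ref{rule}) with $y=x_3$ and $\mathsf H=g_1$, taking $p$ to be this equilibrium. The total time $\tau_B=T+\tau$ and the exit value of $x_1$ satisfy
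\[
e_{Bx}\tau_B\doteq u/\Omega-\log|\cos u|+\text{const},\qquad
\log x_1\doteq-c_B\tau_B+\text{const}.
\]
The constants do not depend on $T$. The exit point is $\doteq$ a point of $W^{uu}(B)$, which lies in $W^s(X)$.

{\it Passage near $X$.} Apply (\ref{rule}) with $y=x_1$ and $\mathsf H=g_2$, and continue to $\Sigma$. We get $e_X\tau_X\doteq c_B\tau_B+\text{const}$, and the new value of $\log x_2$ is $\doteq-c_X\tau_X+\text{const}$. Hence
\[
\bar u\doteq\frac{\omega c_Xc_B}{e_Ae_Xe_{Bx}}\Bigl(\frac u\Omega-\log|\cos u|\Bigr)+\text{const}=R(u),
\]
which defines $\beta$. By (\ref{shil}), $\bar w$ and $\bar w'$ are $O(e^{-\lambda\tau_X+\eta u})=O(e^{-3\gamma_0\bar u+\eta u})$. Also $\bar u\ge u$ for large $u$. Taking $\eta<\frac12\min\{\gamma,\gamma_0\}$ and $U_0$ large gives (\ref{ret}). Closeness to $\N$ follows from (\ref{split}) and the Gronwall estimate.

Finally $|R'|\ge(2/\pi)d_0$. Where $d(u)\ge e^{-\eta u}$, (\ref{ret}) therefore gives $|\bar u'|\ge d_0/2$ and $|\bar w|+|d\bar w/d\bar u|\le e^{-\gamma_0\bar u}$.
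\end{proof}

\begin{remark}\label{rem:entry}
Of the initial curve we used only that $x(u)\doteq p$ and $\log x_2\doteq-e_Au/\omega+\text{const}$, for some $p\in W^s(A)$ with $z\neq0$. The conclusions hold for the first arrival of any such curve at $\Sigma$, with the forward trajectory of $p$ added to $\N$. One must translate $u$, replace $\beta$ by another constant, and possibly decrease $\gamma$ and $\eta$. These changes are uniform for $p$ in a compact set.
\end{remark}

\begin{remark}\label{rem:beta}
The constants in the proof come from the linear equations (\ref{ode}) along the cycle $A\to B\to X\to A$. Suppose we add to $g_2$ a symmetric function $\chi$ that vanishes on the connection $A\to B$ and on $W^{uu}(B)$. The cycle is unchanged, and so is every factor in the proof except the growth of $x_2$ along $X\to A$. Thus $\beta$ changes by
\[
-\frac{\omega}{e_A}\int_{X\to A}\chi\,dt .
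\]
With $\chi$ supported near one point of that connection and its symmetric copies, $\beta$ can be given any value without changing $\N$ or any eigenvalue.
\end{remark}

\section{Analysis of the maps}\label{sec:an}

\subsection{Asymptotic stability}

Here we must follow every route, but need less precision. Let $\Sigma_B$ be a small cross-section $x_1=\text{const}$ to the connection $A\to B$, close to $B$. On it put $s=-\log|z|$ and $\psi=\arg z$. Bars denote values at the next return, with $\psi$ continued along the trajectory.

By compactness, points with large $s$ do return. Along a subsequence with $s\to\infty$, their circuits converge to a chain $B\to\xi\to A$ or $B\to\xi\to\xi'\to A$, with $\xi,\xi'\in C$.

\begin{lemma}\label{lem:bal}
Along such a subsequence, the following hold.
\begin{enumerate}
\item[(i)] The ratio $\bar s/s$ is bounded, and $\liminf\bar s/s\ge\delta_*$.
\item[(ii)] If the chain is $B\to\pm\xi\to A$ and does not contain a branch of $W^{uu}(B)$, then $\bar s/s\to\delta_A\delta_{By}\delta_{C\xi}$. If the initial points have $y_3=0$, then $\bar s/s\to\delta_X$.
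\item[(iii)] We have $\bar\psi-\psi=\pm\Omega\bar s+o(s)$, with a fixed sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_B,T_\xi,T_A$ be the times spent near the equilibria of the chain. The remaining time is bounded. Integrating the three equations in (\ref{ode}) gives
\[
c_BT_B\sim\sum_\xi e_\xi T_\xi,\qquad
\sum_\xi c_\xi T_\xi\sim e_AT_A,\qquad \bar s\sim c_AT_A .
\]
So $\bar s$ is asymptotic to $\delta_Ac_BT_B$ times a weighted mean of the ratios $\delta_{C\xi}$ on the chain. Also $s/T_B$ lies between $e_{By}-o(1)$ and $e_{Bx}+o(1)$.

Near $B$, the cone $|y_3|\le|x_3|$ is forward invariant and the cone $|x_3|\le|y_3|$ is backward invariant. A trajectory in $W^u(B)\setminus W^{uu}(B)$ is tangent to the $y_3$ direction at $B$. If the chain begins with such a trajectory, the approximating trajectories lie in the second cone for all but a bounded part of their stay near $B$. Then $T_B\sim s/e_{By}$, and $\liminf\bar s/s\ge\min\{\delta_X^+,\delta_Y,\delta_P,\delta_Q\}$. Otherwise the chain is $B\to\pm X\to A$, and $\liminf\bar s/s\ge\delta_X$. If $y_3=0$ initially, the first cone gives $T_B\sim s/e_{Bx}$, so we are in the latter case. This proves (i) and (ii).

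The cones also limit the rotation of $z$ near $B$ to less than $\pi$. The rotation between $B$ and $A$ is bounded, and that near $A$ is $\pm\omega T_A(1+o(1))$. This proves (iii).
\end{proof}

Fix a small $\epsilon>0$. A {\it spiral of level $S$} is a path in $\Sigma_B$ on which $S\le s\le(1+\epsilon)S$ and $\psi$ ranges over an interval of length $4\pi$. The return map is continuous, so (iii) has the following consequence for large $S$.
\begin{quote}
$(*)$\quad If the image of part of a spiral of level $S$ meets both $\{s\le S'\}$ and $\{s\ge(1+\epsilon)S'\}$, then it contains a spiral of level $S'$.
\end{quote}
Indeed, $S'$ is comparable with $S$ by (i), and between the two levels $\bar\psi$ changes by at least $\epsilon\Omega S'-o(S)$.

\begin{lemma}\label{lem:spi}
Take any sequence of spirals with $S\to\infty$. Along a subsequence, points can be chosen on them so that $\bar s/s$ tends to any prescribed one of $\delta_X,\delta_X^+,\delta_Y,\delta_P,\delta_Q$. They can also be chosen so that the chain is $B\to\xi\to A$ and avoids $W^{uu}(B)$, for any prescribed sink $\xi$ of $C$.
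\end{lemma}

\begin{proof}
A point with $y_3=0$ gives $\delta_X$. The rotation near $B$ is less than $\pi$, so the points where the trajectories cross $|z|=h$ go right round the $z$-plane. They therefore approach each point of the circle $W^u(B)\cap\{|z|=h\}$. The basin of each sink meets this circle in a nonempty open set. This proves the last statement and gives $\delta_X^+$ and $\delta_Y$.

Now take a small ball about $A$ whose boundary is transverse to the flow in $x_2=0$. The points of first entry to this ball form paths. A subsequence of these paths converges, in the Hausdorff metric, to a connected subset of $\N$ that meets the unstable manifolds of all four sinks. Removing $W^u(\pm P)$ splits the set of entry points in $\N$ into two disjoint closed sets, separating $W^u(X)$ from $W^u(Y)$. The limit set must therefore meet $W^u(\pm P)$. The corresponding chain is $B\to\pm P\to A$, which gives $\delta_P$. The same argument applies to $\pm Q$, which separate $X$ from $-X$.
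\end{proof}

\begin{theorem}\label{th:as}
The network is asymptotically stable if $\delta_*>1$. It is not Lyapunov stable if $\delta_*<1$.
\end{theorem}

\begin{proof}
Let $\delta_*>1$. By Lemma~\ref{lem:bal}(i), there is $\rho>1$ such that $\bar s\ge\rho s$ whenever $s$ is large. By compactness, the return point tends to the connection as $s\to\infty$, and the circuit of a point near the connection stays near $\N$. Any trajectory starting near $\N$ stays near $\N$ until it either reaches $\Sigma_B$ near the connection or converges to an equilibrium. Asymptotic stability follows.

Let $\delta_*<1$. Choose $\rho<1$ and $\epsilon$ with $(1+\epsilon)\delta_*<\rho$ and $(1+\epsilon)\rho<\delta_X^+$. By Lemma~\ref{lem:spi} and $(*)$, there is $S_0$ such that the image of every spiral of level $S\ge S_0$ contains one of level $\rho S$. Start with an arbitrarily small circle about the connection, traversed twice, and iterate until the level falls below $S_0$. Some point of the circle then reaches $s\le(1+\epsilon)S_0$. Its distance from $\N$ is bounded below independently of the initial circle.
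\end{proof}

\subsection{Essential asymptotic stability}

Suppose that $\delta=\delta_X>1$, and let $L$ be the least positive integer with $\delta^L\ge2$. We impose a condition on the first $L-1$ iterates of the critical points of (\ref{R}):
\begin{equation}\label{NR}
d\bigl(R^j(\nu_k)\bigr)\ge\exp\bigl(-(\log k)^{j+1}\bigr)
\quad\text{for }1\le j<L\text{ and all large }k.
\tag{NR}
\end{equation}
The condition is empty when $\delta\ge2$.

\begin{theorem}\label{th:eas}
If $\delta_X>1$ and {\rm(NR)} holds, then $\N$ is essentially asymptotically stable, whatever the values of $\delta_Y$, $\delta_P$ and $\delta_Q$. The fraction of $\N_\epsilon$ whose trajectories visit only $A$, $B$ and $\pm X$ after first reaching $A$ also tends to one.

For every $\delta_X>1$ and $\Omega>0$, the set of $\beta$ for which {\rm(NR)} fails has Hausdorff dimension zero. It is empty if $\delta_X\ge2$.
\end{theorem}

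We first treat the exceptional set, then single curves of initial conditions, and finally volumes.

\begin{lemma}\label{lem:dim}
For fixed $\delta>1$ and $\Omega>0$, the set of $\beta$ violating {\rm(NR)} has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix $j<L$. Regard $u_i=R^i(\nu_k)$ and $t_i=\tan u_i$ as functions of $\beta$. The derivatives $p_i=du_i/d\beta$ satisfy
\[
p_1=1,\qquad p_{i+1}=\delta(1+\Omega t_i)p_i+1,\qquad
\frac{dt_i}{d\beta}=(1+t_i^2)p_i .
\]
So $\mathbf t=(t_1,\dots,t_{j-1})$ follows a polynomial vector field $\mathcal V$ that does not depend on $k$. The $m$th derivative of $u_j$ is the polynomial $\mathcal V^{m-1}p_j$ evaluated at $\mathbf t$.

We claim that these polynomials have no common real zero. This is clear for $j=1$. For $j>1$, suppose there is one, and choose angles $\theta_1,\dots,\theta_{j-1}$ whose tangents are its coordinates. Let $R_0$ be the map (\ref{R}) with $\beta=0$. Define
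\[
\theta_1(r)=\theta_1+r,\qquad \theta_{i+1}(r)=R_0(\theta_i(r))+r+\alpha_i\quad(1\le i<j),
\]
with constants $\alpha_i$ such that $\theta_i(0)=\theta_i$ for $i<j$. Let $J$ be the maximal interval about $0$ on which $\cos\theta_i(r)\ne0$ for all $i<j$. On $J$ the tangents follow $\mathcal V$, so the analytic function $\theta_j(r)$ is constant. Each of the other $\theta_i(r)$ stays in an interval of length $\pi$. Hence $J$ is bounded, and every $R_0(\theta_i(r))$ with $i<j$ is bounded on $J$. This keeps each $\cos\theta_i(r)$ away from zero, which contradicts maximality and proves the claim.

By Hilbert's basis theorem, there is $m_0$ such that the first $m_0$ of these polynomials have no common real zero. A positive polynomial on $\R^{j-1}$ is bounded below by a constant times a negative power of $1+|\mathbf t|$ \cite[Appendix A.2]{Hor}. Applied to their sum of squares, this gives constants $K,N>0$, independent of $k$, with
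\begin{equation}\label{loj}
\max_{1\le m\le m_0}|u_j^{(m)}|\ge K^{-1}(1+|\mathbf t|)^{-N}.
\end{equation}

Let $E_k$ be the set of $\beta$ in a fixed bounded interval for which the inequality in (NR) first fails at the index $j$. Put
\[
\Theta=2\exp((\log k)^j),\qquad \epsilon_k=\exp(-(\log k)^{j+1}).
\]
On $E_k$ we have $|t_i|\le\Theta$ for $i<j$. All the derivatives involved are polynomials in $\mathbf t$. By (\ref{loj}) there is therefore a constant $b$ such that, for large $k$, each point of $E_k$ is the centre of an interval of length $\Theta^{-b}$ on which $u_j$ varies by less than one and $|u_j^{(m)}|\ge\Theta^{-b}$ for some fixed $m\le m_0$. We can cover $E_k$ by $O(\Theta^b)$ of these intervals.

In each of them, Rolle's theorem shows that $\{d(u_j)<\epsilon_k\}$ has boundedly many components. An $m$th finite difference shows that each component has length $O((\Theta^b\epsilon_k)^{1/m_0})$. For every $\sigma>0$,
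\[
\sum_k\Theta^b(\Theta^b\epsilon_k)^{\sigma/m_0}<\infty .
\]
So the set of $\beta$ lying in infinitely many $E_k$ has zero $\sigma$-dimensional Hausdorff measure. Every $\beta$ violating (NR) lies in such a set for some $j<L$.
\end{proof}

For a point $u_0$ on an admissible curve, we now write $u_n$ for the $u$-coordinate of its $n$th return under the flow.

\begin{lemma}\label{lem:exc}
Assume $\delta>1$ and {\rm(NR)}. There is $\sigma>0$ with the following property for large $U$. On any admissible curve over a subinterval of $[U,U+1]$, all points outside a set of $u$-measure at most $e^{-\sigma U}$ satisfy
\[
u_n\ge\tfrac12\delta^nU,\qquad d(u_n)\ge e^{-\eta u_n}\qquad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Put $\theta=\eta/10$ and
\[
a_n=\delta^nU,\qquad b_n=\frac{\theta a_n}{(n+1)^2},\qquad
D_n=-\log d_0(u_n),\qquad S_n=\sum_{i<n}D_i .
\]
For large $U$ we have $b_n\ge\sqrt{a_n}$ for all $n$. We {\it retain} a point at step $n$ if it was retained at all earlier steps and
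\begin{equation}\label{keep}
d(u_n)\ge e^{-S_n-b_n}.
\end{equation}
Otherwise we discard it.

{\it Retained points.} We show by induction that a point retained at step $n$ satisfies
\begin{equation}\label{ind}
d(u_n)\ge e^{-\eta u_n},\qquad S_{n+1}\le4\theta a_n .
\end{equation}
At earlier steps Proposition~\ref{prop:ret} applies and $-\log|\cos u_i|=O(a_i)$. Hence
\[
\delta u_i-|\beta|-1\le u_{i+1}\le\delta u_i+O(a_i),
\]
and so $a_i/2\le u_i\le a_i^2$ for $i\le n$. Now $S_n+b_n\le5\theta a_n\le\eta u_n$, which gives the first part of (\ref{ind}).

Call step $i$ {\it deep} if $D_i>\sqrt{a_i}$. At a deep step, $u_i$ is within $e^{-\sqrt{a_i}}$ of some $\nu_k$, with $k$ large and $\log k=O(\log a_i)$. For $0\le j<L$, we have $R'=O(\exp((\log k)^L))$ within distance $\frac14\exp(-(\log k)^L)$ of $R^j(\nu_k)$, by (NR). The errors in (\ref{ret}) are at most $e^{-\gamma a_i/2}$. Induction on $j$ gives
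\[
|u_{i+j}-R^j(\nu_k)|\le\exp\bigl(-\sqrt{a_i}+O((\log a_i)^L)\bigr)
\qquad(j<L,\ i+j\le n).
\]
By (NR) again, $D_{i+j}\le(\log k)^L+1<\sqrt{a_{i+j}}$ when $j\ge1$. Deep steps are therefore at least $L$ apart.

At a deep step, (\ref{keep}) gives $S_{i+1}\le2S_i+b_i$. At any other step, $S_{i+1}\le S_i+b_i$. Since $2^{1/L}\le\delta$,
\[
S_{n+1}\le\sum_{i\le n}2^{1+(n-i)/L}b_i\le2\theta a_n\sum_{i\ge0}\frac1{(i+1)^2}\le4\theta a_n .
\]
This completes the induction.

{\it Discarded points.} On each component of $\R\setminus\mathcal Z$ the function $d$ is concave, so its subset $\{d(u)\ge e^{-\eta u}\}$ is an interval. Prescribe one such interval for each of $u_0,\dots,u_{n-1}$. By Proposition~\ref{prop:ret}, the initial points following this list form an interval, on which $u_n$ is monotone and
\[
|du_n/du_0|\ge2^{-n}e^{-S_n}.
\]
Points retained before step $n$ have $u_i\le a_n^2$ for $i\le n$, and $n=O(\log a_n)$. They therefore use at most $\exp(O(\log^2a_n))$ lists.

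Fix a list and an integer $m$ with $0\le m\le a_n$. Consider the points discarded at step $n$ for which $m\le S_n<m+1$. Their values $u_n$ lie in a set of measure $O(a_n^2e^{-m-b_n})$, and at these points $|du_n/du_0|\ge2^{-n}e^{-m-1}$. They thus have measure $O(2^na_n^2e^{-b_n})$. Summing over $m$ and over lists, the measure discarded at step $n$ is at most
\[
\exp\bigl(-b_n+O(\log^2a_n)\bigr)\le e^{-b_n/2}.
\]
Since $b_n$ is at least a positive constant times $(n+1)U$, the sum over $n$ is at most $e^{-\sigma U}$.
\end{proof}

To pass from curves to volumes, we must know that the two-dimensional parts of $\N$ do not accumulate too much area near the equilibria.

\begin{lemma}\label{lem:rect}
The network is a finite union of Lipschitz images of bounded subsets of $\R^2$.
\end{lemma}

\begin{proof}
The manifold $W^u(B)$ lies in $x_1=0$, and $W^u(\pm P)$ and $W^u(\pm Q)$ lie in $x_2=0$. Each consists of a smooth disc (or half-disc) and the forward orbit of its boundary curve. We work within the relevant hyperplane. A compact Lipschitz arc in the basin of a sink sweeps out a surface that is Lipschitz in the arc parameter and $e^{-\gamma t}$, for small $\gamma>0$. The same observation covers the one-dimensional connections.

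Each boundary curve consists of finitely many such arcs, together with short arcs ending on the stable manifold of an equilibrium with one unstable direction. These equilibria are $\pm P,\pm Q$ in $x_1=0$, and $\pm X,\pm Y$ in $x_2=0$. In the first case the contact has finite order by {\bf A3}. In the second it is transverse, because the $x_1$ direction is an unstable eigendirection at $\pm P$ and $\pm Q$.

After a fixed time, a short arc has the form $(p(r),y(r))$ in the coordinates of \S\ref{sec:loc}, where $y$ is a positive power of $r$ times a nonvanishing smooth function. By (\ref{coc}) with $\mathsf H=g$, we can express $r$ through the passage time $\tau$, and $dr/d\tau=O(e^{-\gamma\tau})$. Use $t$ and $t'=\tau-t$ as parameters. By (\ref{split}), after decreasing $\gamma$, the two partial derivatives of $x(t;\tau,p)$ are $O(e^{-\gamma t})$ and $O(e^{-\gamma t'})$. So $x$ has bounded derivatives in $(e^{-\gamma t},e^{-\gamma t'})$. Any two points of the domain can be joined by decreasing and then increasing these coordinates, so $x$ is Lipschitz. The exit points $t'=0$, with their limit, form a compact Lipschitz arc in the basin of a sink. This case was treated above.
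\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eas}]
The statement about $\beta$ is Lemma~\ref{lem:dim}. Assume (NR).

{\it Segments.} Let $p$ range over a compact subset of $W^s(A)\setminus\{z=0\}$, and consider the segment $p+(0,r,0,0)$, $0<r<\epsilon$. With $u$ an affine function of $\log r$, this is a curve as in Remark~\ref{rem:entry}. For $p$ in a compact subset of $W^s(\pm X)\cup W^s(\pm Y)$, consider instead the segment $p+(r,0,0,0)$. By (\ref{rule}), the passage near the sink turns it into a curve of the same kind, again with $u$ affine in $\log r$.

Take $\eta'=\min\{\eta,\sigma/2\}$, with $\eta$ as in Remark~\ref{rem:entry}. From each interval $[U,U+1]$ discard the points with $d(u)<e^{-\eta'U}$. The remainder consists of boundedly many intervals. Each is mapped, with derivative at least $\frac12e^{-\eta'U}$ in modulus, onto an admissible curve of length $O(U)$ lying in $u\ge U$. Apply Lemma~\ref{lem:exc} to unit pieces of these curves. The total measure discarded from $[U,U+1]$ is
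\[
O\bigl(e^{-\eta'U}+Ue^{(\eta'-\sigma)U}\bigr).
\]
Summing over $U$, the fraction discarded from the segment is $O(\epsilon^{\sigma'})$ for some $\sigma'>0$, uniformly in $p$.

By Proposition~\ref{prop:ret}, all remaining trajectories converge to $\N$ and visit only $A$, $B$ and $\pm X$ after reaching $A$. If $p$ is within $\epsilon$ of $\N$, their greatest distance from $\N$ tends to zero with $\epsilon$.

{\it Volumes.} Let $\N^0$ be the union of $C$ and the closures of the connections from $A$ to $B$ and from $B$ to the saddles. This is a compact set of zero area. Let $V$ be an open neighbourhood of $\N^0$. Then $\N\setminus V$ is the union of a compact subset of $W^s(\pm X)\cup W^s(\pm Y)$ and a compact subset of $W^s(A)\setminus\{z=0\}$. These stable manifolds are open in the hyperplanes $x_1=0$ and $x_2=0$ respectively.

The $\epsilon$-neighbourhood of $\N\setminus V$ is thus covered by segments of the above kinds. By Lemma~\ref{lem:rect}, their base points fill a three-dimensional volume $O(\epsilon)$. By Fubini's theorem, the points discarded from them have volume $O(\epsilon^{2+\sigma'})$.

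For a compact Lipschitz image $W\subset\R^4$ of a bounded planar set, $\operatorname{vol}(W_\epsilon)/(\pi\epsilon^2)$ tends to the two-dimensional Hausdorff measure $\mathcal H^2(W)$ \cite[3.2.39]{Fed}. Lemma~\ref{lem:rect} lets us apply this to $\N$ and to $\N\cap\overline V$. Restricting to the quadrant $x_1,x_2\ge0$ changes volumes by at most a bounded factor, by symmetry. As $\epsilon\to0$, the fraction of $\N_\epsilon$ that is discarded or not covered is therefore at most a fixed constant times $\mathcal H^2(\N\cap\overline V)$. Since $\mathcal H^2(\N)$ is finite, this tends to $\mathcal H^2(\N^0)=0$ as $V$ shrinks to $\N^0$.
\end{proof}

\subsection{Switching near the network}

Fix a small $\rho_0>0$. For a sink $\xi$ of $C$, we say that a circuit has {\it type} $\xi$ if it enters the ball about $A$ used in Lemma~\ref{lem:spi} within distance $\rho_0$ of the connection $\xi\to A$. Such a circuit passes close to $\xi$ and to no other sink.

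\begin{theorem}\label{th:sw}
(a) Suppose that $\delta_*>1$, and that neither $\delta_{CX}$ nor $\delta_{CY}$ equals $\delta_{CP}$ or $\delta_{CQ}$. Then every infinite sequence in $\{\pm X,\pm Y\}$ is the sequence of types of trajectories that start arbitrarily close to $\N$ and converge to it.

(b) Suppose that $\delta_X\ge2$ is an integer. For a nonempty open set of $\beta$, every neighbourhood of $\N$ contains an open set of points whose trajectories converge to $\N$ and follow only the cycle $A\to B\to X\to A$.
\end{theorem}

\begin{proof}
(a) Take a spiral of high level $S$ and a sink $\xi$. Start at a point that Lemma~\ref{lem:spi} provides for the chain $B\to\xi\to A$. Follow the spiral until the entry point at $A$ first reaches distance $\rho_0$ from the connection $\xi\to A$. This must happen, because the other types also occur on the spiral. The resulting subpath consists of points of type $\xi$.

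As $S\to\infty$, the chain at the far end reaches $A$ directly from a saddle. By Lemma~\ref{lem:bal}(ii), the limiting ratios at the two ends are $\delta_A\delta_{By}\delta_{C\xi}$ and one of $\delta_P,\delta_Q$. These are different, and both are at least $\delta_*$. If $\epsilon$ is small, $(*)$ shows that the image of the subpath contains a spiral of level at least $\delta_*S$. Repeating this for the prescribed sinks gives nested nonempty compact sets of initial points. Any point of their intersection has the required types, and converges to $\N$ by Theorem~\ref{th:as}.

(b) We have $R(u+2\pi)=R(u)+2\pi\delta$, $R'(\nu)=0$ and $\cos\nu>0$. Choose $J=[\nu-r,\nu+r]$ on which $|R'|\le\frac12$ and $\cos u>0$. For a nonempty open set of $\beta$, the number $R(\nu)-\nu$ is within $r/4$ of $2\pi\Z$. Then $R$ maps $J+2\pi\Z$ into the set of points within $3r/4$ of $\nu+2\pi\Z$. By (\ref{ret}), for large $U$ the return map takes
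\[
\{(u,w): u\in J+2\pi\Z,\ u\ge U,\ |w|\le\tfrac12e^{-\gamma_0u}\}
\]
into itself, and $u$ grows geometrically. Every return is via $X$. Flowing the interior of this set for a short time gives the required open set.
\end{proof}

Part (b) places no restriction on $\delta_Y,\delta_P,\delta_Q$, and by Remark~\ref{rem:beta} every value of $\beta$ occurs. So even near an asymptotically stable network, the trajectories that never visit $-X$ can have positive measure.

\section{Example}\label{sec:ex}

The system studied in~\cite{KLPRS} is
\begin{align*}
\dot x_1&=x_1(1-x_1^2-Ex_2^2),\\
\dot x_2&=x_2(1-x_2^2-Fx_3^2-Gy_3^2),\\
\dot x_3&=x_3(1-Ex_1^2+Hx_2^2-x_3^2-Dy_3^2)-\omega y_3x_1^2,\\
\dot y_3&=y_3(1-Ex_1^2-Dx_3^2-y_3^2)+\omega x_3x_1^2 .
\end{align*}
We take from that paper the existence of the network for $H>0$ and $D,E,F,G,(F+G)/(D+1)\in(1,3)$. The system is analytic, and $W^{uu}(B)$ joins $B$ to $\pm X$ in the invariant plane $x_1=y_3=0$. The relevant ratios are
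\begin{gather*}
\delta_X=\frac{(E-1)^2(F-1)}{1+H},\qquad \delta_Y=(E-1)^2(G-1),\\
\delta_P=\delta_Q=(E-1)^2\Bigl(\frac{F+G}{D+1}-1\Bigr),\qquad \Omega=\frac{\omega}{E-1}.
\end{gather*}

Theorem~\ref{th:as} decides cases that lie in the gap of~\cite{KLPRS}. For $D=1.02$, $E=2$, $F=2.8$, $G=2.2$ and $H=0.5$, we have $\delta^{\min}=0.8$ but $\delta_*=1.2$, so the network is asymptotically stable. The theorem also proves instability in Examples II and III of that paper, where $\delta_Y=0.90$ and $\delta_X=0.99$ respectively.

The parameter $G$ does not affect $\delta_X$ or $\Omega$. It enters only through the term $-Gy_3^2$ in $g_2$, which vanishes on $A\to B$ and on $W^{uu}(B)$. Since $e_A=1$, Remark~\ref{rem:beta} gives
\[
\beta=\beta_0+\omega G\int_{X\to A}y_3^2\,dt ,
\]
with $\beta_0$ and the integral independent of $G$. The integral is positive, because $\dot y_3=\omega x_3x_1^2\ne0$ wherever $y_3=0$ on that connection. By Theorem~\ref{th:eas}, {\it for any values of $D,E,F,H,\omega$ with $\delta_X>1$, the network is essentially asymptotically stable for all $G$ in the above range outside a set of Hausdorff dimension zero.}

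This covers the family containing Example II, where $\delta_X=1.01$. In that family the network is Lyapunov unstable for every $G<1+(E-1)^{-2}$. We have not verified (NR) for the single value of $G$ used in the simulations of~\cite{KLPRS}.

\section{Conclusions}\label{sec:conc}

The two notions of stability are governed by different numbers. Asymptotic stability is decided by the weakest realisable route, through $\delta_*$. Essential asymptotic stability requires only that the dominant route attracts, $\delta_X>1$, together with (NR) when $\delta_X<2$. This establishes the conjecture of~\cite{KLPRS}, in its density form, for all eigenvalues and all but a zero-dimensional set of phases.

Whether (NR) can be dropped remains open, and appears to involve arithmetic. For instance, take $\delta=3/2$, $\Omega\log\Omega=\pi/6$, and $\beta$ such that $R(\nu)=\nu$. Substitution in (\ref{R}) shows that $R$ acts on the points $\nu+n\pi/2$ by $n\mapsto\lceil3n/2\rceil$. The critical points are those with $n$ even. Here (NR) fails, and the pattern of returns to the folds is the parity sequence of this integer map.

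We have not treated the threshold case $\delta_*=1$, or the size of the basin when $\delta_X<1$. It also remains to decide whether almost every converging trajectory switches when $\delta_X$ is typical. Theorem~\ref{th:sw}(b) shows that such a result must exclude some parameter values.

\begin{thebibliography}{99}
\bibitem{ACL} M.A.D. Aguiar, S.B.S.D. Castro and I.S. Labouriau, Dynamics near a heteroclinic network, {\it Nonlinearity} 18 (2005), 391--414.
\bibitem{AP} V. Ara\'ujo and M.J. Pacifico, Physical measures for infinite-modal maps, arXiv:math/0411493.
\bibitem{BC} M. Benedicks and L. Carleson, On iterations of $1-ax^2$ on $(-1,1)$, {\it Ann. of Math.} 122 (1985), 1--25.
\bibitem{Bra} W. Brannath, Heteroclinic networks on the tetrahedron, {\it Nonlinearity} 7 (1994), 1367--1384.
\bibitem{Deng} B. Deng, The \v{S}il'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation, {\it J. Differential Equations} 79 (1989), 189--231.
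\bibitem{Fed} H. Federer, {\it Geometric Measure Theory}, Springer, 1969.
\bibitem{HK} A.J. Homburg and J. Knobloch, Switching homoclinic networks, {\it Dyn. Syst.} 25 (2010), 351--358.
\bibitem{Hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
\bibitem{KLPRS} V. Kirk, E. Lane, C.M. Postlethwaite, A.M. Rucklidge and M. Silber, A mechanism for switching near a heteroclinic network, {\it Dyn. Syst.} 25 (2010), 323--349; arXiv:0911.5690.
\bibitem{KPR} V. Kirk, C.M. Postlethwaite and A.M. Rucklidge, Resonance bifurcations of robust heteroclinic networks, {\it SIAM J. Appl. Dyn. Syst.} 11 (2012), 1360--1401.
\bibitem{Mel} I. Melbourne, An example of a non-asymptotically stable attractor, {\it Nonlinearity} 4 (1991), 835--844.
\bibitem{PRV} M.J. Pacifico, A. Rovella and M. Viana, Infinite-modal maps with global chaotic behavior, {\it Ann. of Math.} 148 (1998), 441--484.
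\bibitem{PA} O. Podvigina and P. Ashwin, On local attraction properties and a stability index for heteroclinic connections, {\it Nonlinearity} 24 (2011), 887--929.
\bibitem{PCL} O. Podvigina, S.B.S.D. Castro and I.S. Labouriau, Asymptotic stability of robust heteroclinic networks, arXiv:1905.06419.
\bibitem{Rod} A.A.P. Rodrigues, Attractors in complex networks, arXiv:1709.03140.
\bibitem{SSTC} L.P. Shilnikov, A.L. Shilnikov, D.V. Turaev and L.O. Chua, {\it Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific, 1998.
\end{thebibliography}

\end{document}
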